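\documentclass[12pt]{article}

\usepackage{amssymb, amsmath, amsthm, tikz}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}

\title{On the edge density of bounded matchstick graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \emph{matchstick graph} is a plane graph in which every edge is a segment of length one. Geh\'er, Pach, Swanepoel and T\'oth asked for the asymptotic behavior of the maximum number of edges of such a graph with $n$ vertices in a disk of fixed radius $r$.

We answer this question for all radii outside an explicit set of density zero. The maximum is $(2-1/N(r))n+o(n)$, where $N(r)$ is the largest value of $\frac{3p(p-1)+q(q+1)}{2p}$ over the integers $p\ge q\ge1$ with $p^2+q^2\le4r^2$.

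We also show that in every convex body of diameter $2r>2$, the maximum number of edges per vertex is asymptotically between $2-\frac1{3r-3}$ and $2-\frac1{3r}$.
\end{abstract}

\section{Introduction}

Erd\H os \cite{E46} asked how often the same distance can occur among $n$ points in the plane. For the smallest distance, Harborth \cite{H74} found the exact answer, $\lfloor 3n-\sqrt{12n-3}\rfloor$. The segments realizing the smallest distance do not cross, so after scaling they form a \emph{matchstick graph}, that is, a plane graph whose edges are unit segments \cite{H94}. Lavoll\'ee and Swanepoel \cite{LS24} proved Harborth's conjecture that the same bound holds for all matchstick graphs.

Their proof relies on the fact that a dense matchstick graph has many triangular faces, and hence large area. In a fixed bounded region the situation is reversed: if there are many faces, then almost all of them have almost no area. Geh\'er, Pach, Swanepoel and T\'oth \cite[Problem 2]{GPST} posed the following problem.

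\begin{problem}\label{problem}
Fix $r$, and denote by $e_r(n)$ the largest number of edges of an $n$-vertex matchstick graph in a disk of radius $r$. How does $e_r(n)$ behave as $n\to\infty$?
\end{problem}

For $r>1$, they proved that
\[
\Bigl(2-\frac1{\lceil2r\rceil-1}\Bigr)n-O_r(1)\le e_r(n)\le\Bigl(2-\frac1{20\cdot3^{10r^2}}\Bigr)n+O_r(1),
\]
and asked whether the coefficient of $n$ is $2-\Theta(1/r)$. Their lower bound comes from a square grid flattened along a diameter of the disk. By Euler's formula, every face with more than four sides costs edges, so one might expect such a grid to be optimal. It is not, because hexagonal faces can make room for many additional rhombi. Put
\[
f(p,q)=\frac{3p(p-1)+q(q+1)}{2p},\qquad
N(r)=\max\{f(p,q)\colon p\ge q\ge1,\ p^2+q^2\le4r^2\},
\]
where $p$ and $q$ are integers. Our main result solves Problem~\ref{problem} for most radii.

\begin{theorem}\label{thm:exact}
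Let $r>1$. Suppose that $4r^2>\lfloor2r\rfloor^2+4$, and that $4r^2$ is not a sum of two perfect squares. Then
\[
e_r(n)=\Bigl(2-\frac1{N(r)}\Bigr)n+o(n).
\]
\end{theorem}

The excluded radii in $[1,R]$ have total measure $O(\log R)$. As examples, $e_r(n)/n$ tends to $5/3$ if $\sqrt2<r<3/2$, to $7/4$ if $\sqrt{13}/2<r<2$, and to $38/21$ if $\sqrt5<r<5/2$. The flattened grid gives $3/2$, $5/3$ and $7/4$, respectively.

The second theorem has no exceptions, and it shows that the coefficient of $n$ is $2-\frac1{3r}+O(r^{-2})$.

\begin{theorem}\label{thm:all}
For every $r>1$,
\[
\Bigl(2-\frac1{3r-3}\Bigr)n-O_r(1)\le e_r(n)\le\Bigl(2-\frac1{3r}\Bigr)n+o(n).
\]
The same bounds hold if the disk is replaced by any convex body of diameter $2r$.
\end{theorem}

Both theorems follow from a construction and an upper bound.

\begin{proposition}\label{prop:lower}
Let $p\ge q\ge1$ be integers with $p\ge2$. Let $\Omega$ be an open set that contains a $p\times q$ rectangle or, if $q=1$, just a segment of length $p$. Then for every $n$ there is a matchstick graph in $\Omega$ with $n$ vertices and at least $(2-1/f(p,q))n-O_p(1)$ edges.
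\end{proposition}

\begin{proposition}\label{prop:upper}
Let $r\ge1$ and $N=\max\{N(r),f(\lfloor2r\rfloor,2)\}$. A matchstick graph with $n$ vertices and Euclidean diameter at most $2r$ has at most $(2-1/N)n+o(n)$ edges.
\end{proposition}

Indeed, under the assumptions of Theorem~\ref{thm:exact} we have $N=N(r)$, and the optimal rectangle fits in the interior of the disk. For the lower bound in Theorem~\ref{thm:all}, take $p=\lceil2r\rceil-1$ and note that $f(p,1)>3r-3$. For the upper bound, note that $f(\lfloor2r\rfloor,2)\le3r$, and that every pair in the definition of $N(r)$ satisfies $f(p,q)\le(3p^2+q^2)/(2p)\le\min\{2p,\,p+2r^2/p\}\le3r$.

The upper bound starts from an idea in \cite{GPST}: when a monotone path is pushed up across a rhombus, its \emph{convexity number}, the number of pairs of its edges in increasing order of slope, drops by one. We push such paths across all faces, and use a weighted convexity number whose increase at each thin face can be bounded sharply.

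\section{Matchstick graphs near a rectangle}

This section contains the construction.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
All paths below are $x$-monotone and are traversed from left to right. The \emph{rise} of an edge is the change of the $y$-coordinate along it. We repeatedly replace the current path by a higher one, so no crossings arise. In particular, if an edge is followed by an edge of larger rise, then we may exchange the two. This \emph{flip} encloses a rhombus, and adds one vertex and two edges.

Let $S_q=\{t_1>\dots>t_q\}$ be an arithmetic progression of positive numbers with $t_1<2t_q$. For $q\le j<p$, obtain $S_{j+1}$ from $S_j$ by replacing its largest element $s$ with two distinct numbers that have sum $s$ and are very close to $s/2$. By induction, $\max S_j<2\min S_j$, and the two new numbers are the smallest elements of $S_{j+1}$. (Read backwards, this is the merging rule of Huffman coding \cite{H52}.) Scale all these sets by a common factor so that $\Delta=t_1+t_q$ is small.

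Let $X=(0,-t_1-\dots-t_q)$, and let $P_j$ be the path of unit edges that starts at $X$ and whose rises are the elements of $S_j$ in decreasing order. It ends at a point $O_j$ of the $x$-axis, and we think of it as continued along the axis to $O_p$. Starting from $P_p$, we build a \emph{block} in four stages. See Figure~\ref{fig:block}.

\begin{enumerate}
\item For $j=p,p-1,\dots,q+1$, let $a>b$ be the last two rises of $P_j$. From the left endpoint of the edge of rise $a$, draw a unit edge of rise $a+b$. It lies above $P_j$ and ends at $O_{j-1}$. After $j-2$ flips we obtain $P_{j-1}$.
\item For $i=1,\dots,q$, replace the first edge, which has rise $t_i$, by the unit edge of rise $-t_{q+1-i}$ with the same right endpoint. Then flip it past the remaining $q-i$ edges of positive rise. Each time, the left endpoint of the path moves by the vector $(O(\Delta^2),\Delta)$. We end with the mirror image of $P_q$ in the $x$-axis.
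\item Add the mirror image of $P_p$ and of everything drawn in Stage 1. This creates $p-q$ hexagons along the axis.
\item The rises of the current path are increasing. Reverse their order by $\binom p2$ flips.
\end{enumerate}

The final path is a translate of the mirror image of $P_p$ in a vertical line. Hence we can continue with the corresponding mirror image of the block, in which the right endpoint moves, then with the block itself, and so on. Fix the total number of blocks.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=3.4,line join=round]
\coordinate (X) at (0,-.75);      \coordinate (Xm) at (0,.75);
\coordinate (A) at (.950,-.4375); \coordinate (Am) at (.950,.4375);
\coordinate (B) at (1.918,-.1875);\coordinate (Bm) at (1.918,.1875);
\coordinate (C) at (.899,-.3125); \coordinate (Cm) at (.899,.3125);
\coordinate (O1) at (.661,0); \coordinate (O2) at (1.849,0); \coordinate (O3) at (2.900,0);
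\coordinate (D) at (.968,.5); \coordinate (E) at (1.950,.3125); \coordinate (H) at (.982,.5625);
\fill[black!12] (A)--(B)--(O3)--(Bm)--(Am)--(O2)--cycle;
\fill[black!12] (X)--(C)--(O2)--(Cm)--(Xm)--(O1)--cycle;
\draw[line width=1.5pt] (X)--(A)--(B)--(O3);
\draw (A)--(O2)--(C)--(X)--(O1)--(Xm)--(Cm)--(O2)--(Am);
\draw (Xm)--(Am)--(Bm)--(O3) (Xm)--(D)--(Bm) (D)--(E)--(O3) (Xm)--(H)--(E);
\foreach \v in {X,Xm,A,Am,B,Bm,C,Cm,O1,O2,O3,D,E,H} \fill (\v) circle (.5pt);
\node[left] at (X) {$X$}; \node[left=2mm] at (O1) {$O_1$};
\node[left=6mm] at (O2) {$O_2$}; \node[right] at (O3) {$O_3$};
\end{tikzpicture}
\caption{A block for $p=3$ and $q=1$. It adds $10$ vertices and $17$ edges to the bold path.}
\label{fig:block}
\end{figure}

If $q=1$, then the endpoints move vertically, and the construction is complete. If $q\ge2$, we extend the path at both ends by an \emph{arm} of $q$ edges. We describe the left arm; the right one is symmetric. Fix a small $\eta>0$, and let $\kappa=\cot\eta$. Initially, the $i$th edge of the arm makes the angle $-\frac\pi2+2\eta-\frac{i\kappa\Delta}{q-1}$ with the $x$-axis, for $1\le i<q$. The last edge makes the angle $-\frac\pi2+\eta$ and ends at $X$.

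Let $W,Y,Z$ be the last three vertices of the arm. When $Z$ moves to $Z'$ in Stage 2, we move $Y$ to the nearby point $Y'$ at unit distance from $W$ and $Z'$. Since $WY$ and $YZ$ are not parallel, the implicit function theorem gives
\[
Y'-Y=\kappa\Delta(\cos2\eta,\sin2\eta)+O(\Delta^2).
\]
Thus each of $Y$ and $Z$ moves strictly to the upper side of the lines of both its edges, by an amount of order $\Delta$. Hence the three new edges lie above the three old ones, and together they bound a hexagon. The angle of $WY'$ exceeds that of $WY$ by $\kappa\Delta+O(\Delta^2)$, so we can bring this edge to the beginning of the arm by $q-2$ flips. Now the first $q-1$ angles are the previous ones increased by $\frac{\kappa\Delta}{q-1}+O(\Delta^2)$. If $\Delta$ is small enough in terms of $\eta$ and the number of blocks, this can be repeated at every move of $Z$.

For every $q\ge1$, a move of an endpoint adds $q$ vertices, including those in the arm. So the number of vertices added by a block is
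\[
V=2\sum_{j=q+1}^p(j-1)+q^2+\binom q2+\binom p2=3\binom p2+\binom{q+1}2=p\,f(p,q).
\]
The number of edges added is $2V-p$, as one edge is lost at each of the $p-q$ hexagons on the axis and at each of the $q$ moves. As $\Delta\to0$ and then $\eta\to0$, the graph tends to three sides of a $p\times q$ rectangle, or to a segment of length $p$ if $q=1$. Finally, add $O_p(1)$ isolated vertices to get exactly $n$ vertices.
\end{proof}

\section{Thin faces}

A simple polygon with an odd number of sides, all of unit length, has area at least $\sqrt3/4$ \cite{BKM99}. We will not use this result, but we need a description of the faces that do have very small area. A \emph{side} of a face $F$ is an occurrence of an edge in a boundary walk of $F$, oriented so that $F$ is on its left. The number of sides is denoted by $|F|$.

\begin{lemma}\label{lem:cells}
For all $K$ and $\varepsilon>0$ there is an $\alpha>0$ with the following property. Let $F$ be a bounded face of a matchstick graph, with connected boundary, $|F|\le K$, and area less than $\alpha$. Then the sides of $F$ can be paired so that each side starts within distance $\varepsilon$ of the end of its partner. Moreover, partners are joined by pairwise disjoint open segments in $F$, lying within distance $\varepsilon$ of their midpoints.
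\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples $F_\nu$ whose areas tend to $0$. We may assume that they have the same number of sides and that their vertices converge. On each limit $S$ of a side, choose a point $y_S$ very close to the midpoint. Choose these points to be distinct, and so that $y_S$ is not the limit of a vertex and lies only on limit sides collinear with $S$.

In a small disk around $y=y_S$, the boundary of $F_\nu$ consists of chords converging to a diameter. For large $\nu$, the two large pieces of this disk are not in $F_\nu$. Let $s$ be a side converging to $S$. The line through $y$ perpendicular to $S$ enters $F_\nu$ at $s$, and leaves it after a distance $o(1)$ at an oppositely oriented side $s'$. It suffices to show that $s'$ also converges to $S$, since then $s\mapsto s'$ is a pairing as required.

The segment just found cuts the simply connected region $F_\nu$ into two parts. The boundary of one part converges to a closed walk consisting of a piece $yu$ of $S$, some unit segments, and a piece $u'y$ of the limit of $s'$. Here $u$ and $u'$ are on the same side of $y$. As the area tends to $0$, the walk has winding number $0$ around every point not on it. So it traverses almost every point of the line of $S$ equally often in the two directions. Wrap this line around a circle of length $1$. Each unit segment on the line covers the circle exactly once, so the arcs $yu$ and $yu'$ must coincide. Thus $u=u'$.
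\end{proof}

From now on, $G$ is a matchstick graph of diameter at most $2r$, and $K$ is a positive integer. Let $\gamma>0$ be sufficiently small in terms of $r$ and $K$, and put
\[
\delta=\gamma^2,\qquad\varepsilon=\gamma^3.
\]
Constants in the $O$-notation depend only on $r$ and $K$. A number is called \emph{bounded} if it is bounded in terms of $r$, $K$ and $\gamma$.

A face is \emph{thin} if it satisfies the assumptions of Lemma~\ref{lem:cells}, and the angle between the lines of any two of its sides is either at most $\varepsilon$ or at least $\gamma$. In the first case the sides are \emph{nearly parallel}. The pairs of sides given by the lemma are the \emph{cells} of the face. The connecting segments cut the face into regions, which we call \emph{nodes}. Since the face is simply connected, the nodes and the cells are the vertices and edges of a tree.

The corners of a node are within $O(\varepsilon)$ of each other, and its cells leave it as narrow strips. No edge of the face runs inside such a strip, because it would meet the connecting segment. Directions of strips that differ by $O(\varepsilon)$ will be regarded as the same. Take a circle of radius $1/4$, and consider the nodes, of any thin faces, whose corners are within $O(\delta)$ of its center. They are disjoint, each of them meets the circle in one short arc for each of its cells, and each meets the disk in a connected set. Therefore:
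\begin{itemize}
\item[$(*)$] The cells of a node have the same cyclic order on the circle as on the boundary of the node. The cells of two different nodes do not alternate on the circle.
\end{itemize}

A node that is not a leaf of the tree is called
\begin{itemize}
\item a \emph{fold}, if all its cells leave it in the same direction;
\item \emph{straight}, if they leave it in exactly two directions, which are opposite;
\item a \emph{bend}, if they leave it in exactly two directions, which are not opposite;
\item a \emph{fork}, if they leave it in at least three directions.
\end{itemize}
By $(*)$, two forks cannot agree up to $O(\delta)$ in their position and in three of their directions. Hence the number of forks is bounded. (This is the idea of Moore's theorem on triods \cite{M28}.) A bend is \emph{wide} if the angle between its two directions is at least $\pi/2-\delta$.

A cell \emph{points} to the end towards which its two sides converge. If they are parallel, we choose an end arbitrarily. A cell at a leaf has nonparallel sides and points to the leaf. For a cell $I$, let $v(I)$ be the sum of its two sides, as oriented unit vectors, rotated clockwise by $\pi/2$. This vector is zero if the sides are parallel. Otherwise it is parallel to their bisector and has the direction in which $I$ points. As the boundary walk is closed, the cells of a thin face satisfy
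\begin{equation}\label{eq:closed}
\sum_Iv(I)=0.
\end{equation}

For a cell $I$ at a node $z$, the \emph{branch} $B(z,I)$ consists of $I$ and the part of the tree beyond $I$, as seen from $z$. It is a \emph{spike} if all its cells point away from $z$ in the tree, and all point in the same direction in the plane. It is a \emph{core} if it is not a spike, but at the other end $y$ of $I$ every branch except $B(y,I)$ is a spike. We call $y$ the \emph{center} of the core. Clearly, every branch that is not a spike contains a core.

\begin{lemma}\label{lem:cores}
At every fold, at least two branches are not spikes. The center $y$ of a core is a wide bend or a straight node. If it is straight, then two cells at $y$ point away from $y$ in opposite directions.
\end{lemma}

\begin{proof}
Consider one or more consecutive spikes that leave a node to the left. Add up their sides. We find that the corner on the uppermost side of their first cells lies strictly above the corner on the lowermost side, and that the segment between these two corners is vertical up to an angle $O(\varepsilon)$.

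Suppose that the cells of a fold leave it to the left. By $(*)$, the upper side of the top cell and the lower side $s$ of the bottom cell meet at a corner $x$. If the top branch is a spike, then the lower side of the top cell starts almost vertically below $x$. It is nearly parallel to $s$, and it is above $s$ at the circle in $(*)$. So it crosses $s$, which is impossible. Similarly, the bottom branch is not a spike.

It follows that the center $y$ of a core $B(z,I)$ is not a fold, and clearly it is not a leaf. From here on we consider only faces without forks, which is all that we need, and we understand the lemma in this sense. Suppose that $y$ is a bend. In one of its directions, say to the left, all branches are spikes. They are consecutive by $(*)$. So we obtain two corners, one almost vertically above the other, each of which has an edge in each of the two directions. If the bend is not wide, then the second direction leads, say, upwards and to the left. The edge in this direction from the lower corner crosses the edge going left from the upper corner, within distance $O(\varepsilon/\gamma)$ of the corners. This is a contradiction.

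Finally, let $y$ be straight. The cells opposite to $I$ point away from $y$, and so does any cell other than $I$ that leaves $y$ in the direction of $I$. If there is no such cell, then $I$ itself points away from $y$, since $B(z,I)$ is not a spike.
\end{proof}

\section{Matchstick graphs of bounded diameter}

We now prove Proposition~\ref{prop:upper}. Let $G$ have $n$ vertices, $e$ edges and $c$ components.

\paragraph{Layers.}
Place a randomly translated square grid of mesh $\delta$ on the plane. For an edge $uv$, list the squares containing the points $u+i(v-u)$, $i\in\mathbb Z$, from the first to the last one that meets the convex hull of $G$. Two edges belong to the same \emph{class} if they give the same list $Q_0,\dots,Q_\ell$, up to reversal. The number of classes is bounded, and $\ell\le\lfloor2r\rfloor$ because $\delta$ is small.

Call a face \emph{good} if it is thin, has no fork, and any two nearly parallel sides at a common node belong to the same class. We can choose $\gamma$ and the grid so that the number of other faces is at most
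\begin{equation}\label{eq:bad}
c+9n/K+O(1).
\end{equation}
Indeed, at most $c$ faces are unbounded or have a disconnected boundary, and at most $6n/K$ faces have more than $K$ sides. Fix a small $\gamma_0=\gamma_0(r,K)$, and try the $K^3$ values $\gamma=\gamma_0^{3^i}$, $0\le i<K^3$. The intervals $(\gamma^3,\gamma)$ are disjoint and there are at most $2n$ faces. So for one of these values, at most $2n/K$ of the remaining faces violate the condition on angles. A thin face violates the condition on classes with probability $O(\varepsilon/\delta)=O(\gamma)$, so for some grid at most $n/K$ faces do. Only boundedly many faces have a fork or area at least $\alpha$. Since $\gamma$ comes from a fixed finite set, bounded numbers are $O(1)$.

When discussing a class, we rotate the plane so that the centers of $Q_0$ and $Q_\ell$ lie on a horizontal line, from left to right. The \emph{angle} of an edge is its signed angle with this line, which is $O(\delta)$. The edges of the class between $Q_{i-1}$ and $Q_i$ form its $i$th \emph{layer}, and we call $Q_i$ a \emph{joint}. The edges of a layer are ordered from bottom to top. A \emph{step} is a pair of consecutive edges in a layer. Every cell of a good face is a step. If the lower and upper edges of a step have angles $a$ and $a'$, then the step points left if $a<a'$, and right if $a>a'$. Its \emph{range} is the closed interval between $a$ and $a'$.

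\paragraph{Brooms.}
A good face is \emph{straight} if each of its nodes is straight or a leaf. Such a face lies in one class. Its cells in its leftmost layer point left, and those in its rightmost layer point right. A straight face with at least three cells is a \emph{broom} if one cell $J$, the \emph{handle}, points one way and all the others point the other way.

Suppose that $J$ points right; the other case is always treated symmetrically. Only $J$ has a leaf at its right end, so every straight node has exactly one cell on its right. We call the cells on its left the \emph{children} of this cell.

\begin{lemma}\label{lem:broom}
A broom whose handle $J$ points right has one of the following properties.
\begin{enumerate}
\item[(a)] Some cell other than $J$ and one of its children have disjoint ranges.
\item[(b)] The range of a child of $J$ is contained in the range of $J$.
\item[(c)] There are a number $t$ in the range of $J$ and two consecutive children of $J$ such that the range of the lower child lies in $(t,\infty)$ and that of the upper child in $(-\infty,t)$.
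\end{enumerate}
\end{lemma}

\begin{proof}
Assume that (a) fails. Let $U$ be the union of the ranges of the cells other than $J$, and put $u_0=\min U$ and $u_1=\max U$. A one-point range is contained in the range of a child, so $U$ is a union of intervals of positive length.

Suppose that the range of $J$ contains a number $t\in(u_0,u_1)\setminus U$. The ranges of all descendants of a child of $J$ are on the same side of $t$ as the range of that child. Hence two consecutive children of $J$ have ranges on different sides of $t$. The upper edge of the lower child and the lower edge of the upper child share their right endpoint, so the angle of the former is at least that of the latter. This gives (c).

Otherwise, let $\varphi$ be the sum of the indicator functions of the ranges of the cells other than $J$, minus the indicator function of the range of $J$. Then $\varphi\ge0$ on $[u_0,u_1]$ and $\varphi\le0$ elsewhere. If the range of $J$ extends beyond both $u_0$ and $u_1$, then (b) holds. If it does not extend beyond $u_1$, say, then $\varphi(\theta)\sin(\theta-u_0)\ge0$ everywhere. By \eqref{eq:closed}, the integral of this function is $0$. So $\varphi=0$ almost everywhere, and (b) holds again.
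\end{proof}

\paragraph{The sweep.}
We sweep each class separately. At any moment every layer has a current edge, initially its lowest one. (An empty layer gets a fictitious edge of angle $0$.) Performing a step replaces the current edge by the next one. We \emph{link} the following pairs of cells of good faces:
\begin{itemize}
\item the two cells of a straight face with four sides;
\item the two middle cells of a face whose tree is a path of four cells, with a bend, a straight node and a bend as inner nodes, in this order;
\item the two cells named in (a) or (b), for a broom with one of these properties.
\end{itemize}
For each broom we make just one choice. If a broom has neither property, we split its handle into two half-steps, and link the first to the lower child in (c) and the second to the upper child.

Assign times to the steps and half-steps so that the times increase upwards in each layer, and two times are equal exactly for linked pairs. The \emph{span} of a straight node is the smallest interval containing the times of its cells. We also require that the straight nodes at the same joint have disjoint spans. This can be arranged layer by layer. By $(*)$, the straight nodes at $Q_i$ are linearly ordered, with all cells of one node below all cells of the next in both adjacent layers. Once the times in layer $i$ are chosen, enclose the times of the left cells of these nodes in disjoint open intervals. Put the times of the right cells in the same intervals, respecting the links, and then insert the other steps of layer $i+1$.

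Next we cut the classes where faces bend. Fix a layer and one of its ends. A cell \emph{goes straight} at this end if its node there is straight. It \emph{turns up} or \emph{turns down} if the node is a bend whose other direction leads upwards or downwards. By $(*)$, cells of these three kinds appear in the layer in the order down, straight, up. A \emph{hairpin} is a fold with exactly two cells, which are of two different kinds at their other end.

A step is \emph{blocked} at the given end if it lies weakly below a cell turning down there, or weakly above a cell turning up there, or weakly between the two cells of a hairpin located there. By $(*)$, a blocked step does not go straight at that end. The blocked steps form at most four runs of consecutive steps. Indeed, the run belonging to a hairpin contains the highest cell that turns down at the other end, or the lowest one that turns up there.

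For each run, we declare the joint at the given end \emph{closed} from just before the run starts until just after it ends. At any moment, the closed joints divide the layers of the class into intervals, called \emph{bundles}. Joints close or open at only boundedly many moments, and only boundedly many straight nodes have one of these moments in their span. We stop calling the faces of these nodes good, without changing the sweep. The estimate \eqref{eq:bad} remains valid, and good faces have the following properties.
\begin{itemize}
\item[(B1)] During the span of a straight node, the bundles do not change and the joint of the node is open.
\item[(B2)] When a cell at a bend or hairpin is performed, the joint at that node is closed.
\end{itemize}
For the second part of (B1), note that otherwise the whole span would lie in the closed period of one run, although the node has an unblocked cell in the layer of that run.

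\paragraph{The weighted convexity number.}
For a bundle of $m$ layers, numbered $1,\dots,m$, put $C=m\bigl(N-\frac32(m-1)\bigr)$. The inequality $N\ge f(m,q)$ is equivalent to $C\ge\binom{q+1}2$. It holds for $q=2$, since $f(m,2)$ is nondecreasing in the integer $m\ge1$. Define
\[
\omega_j=\max\Bigl\{0,\frac12-\frac{C}{j(j-1)}\Bigr\}\quad(2\le j\le m),\qquad
g_i=\sum_{j=i+1}^m(1+\omega_j),\qquad w(m)=g_1.
\]

\begin{lemma}\label{lem:weights}
These numbers satisfy the following inequalities.
\begin{enumerate}
\item[(i)] $w(m)\le N-2$.
\item[(ii)] $g_{m+1-i}+g_j\le N-\frac32(j-i)$ for $1\le i<j\le m$.
\item[(iii)] $(j-2)(2-\omega_j)-\omega_j+g_j\le N-2$ for $2\le j\le m$.
\item[(iv)] Let $m\ge m'\ge1$. If $m^2+m'^2\le4r^2$, then $w(m)+w(m')\le N-1$. If $m^2+(m'+1)^2\le4r^2$, then $w(m)+w(m')\le N-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $1\le s\le m$ so that $\omega_j>0$ exactly for $j>s$. The sum telescopes to $w(m)=N+\frac12-\frac s2-\frac Cs$. As $(s-q)(s-q-1)\ge0$ for every integer $q$, we obtain
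\begin{equation}\label{eq:w}
w(m)\le N-q\qquad\text{whenever }N\ge f(m,q).
\end{equation}
This proves (i). Part (ii) follows from $\omega_j\le\frac12$ and $N\ge\frac32(m-1)$.

When $j$ is increased by one, the left side of (iii) changes by $1+(j-1)\omega_j-(j+1)\omega_{j+1}$. This is nonnegative, because $(j+1)\omega_{j+1}$ is either $0$ or $1+\frac{j-1}2-\frac Cj$. For $j=m$, the left side is at most $2(m-2)-\frac{m-1}2+\frac Cm=N-2$.

In (iv) we have $N\ge f(m',m')$, so all weights for $m'$ layers vanish and $w(m')=m'-1$. Now \eqref{eq:w} with $q=m'$ gives the first claim. For the second, apply the first to $m$ and $m'+1$, and use $w(m'+1)\ge m'=w(m')+1$.
\end{proof}

At each moment, layer $j$ carries numbers $\lambda_j,\rho_j$ and marks $x_j,y_j\in\{0,1\}$. Normally, $\lambda_j$ and $\rho_j$ both equal the angle of the current edge, and $x_j=y_j=0$. The only exception occurs between the two halves of a split handle. During this time the current edge is still the lower one, and with $t$ as in Lemma~\ref{lem:broom}(c), we set $\lambda_j=t$ and $x_j=1$ if the handle points right, or $\rho_j=t$ and $y_j=1$ if it points left.

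Let $\chi(a)=\frac12$ for $a>0$ and $\chi(a)=-\frac12$ for $a\le0$. The \emph{weighted convexity number} of the bundle is
\[
\Phi=\sum_{1\le i<j\le m}\bigl(1+x_j\omega_j+y_i\omega_{m+1-i}+x_jy_i\bigr)\,\chi(\lambda_j-\rho_i).
\]
It is invariant under reflection in a vertical line. The \emph{gain} of a step is the increase of $\Phi$ that it causes, where linked steps are performed one immediately after the other. The gain of a good face is the sum of the gains of its cells.

When an unsplit step is performed, its own layer $i$ is unmarked. So its gain is at most $g_i$ if it points right, and at most $g_{m+1-i}$ if it points left. In particular, the gain is at most $w(m)\le N-2$, and it is at most $0$ if the step points to a closed joint at its own end.

\begin{lemma}\label{lem:gain}
The gain of a good face with $k$ cells is at most $(k-2)(N-1)-1$.
\end{lemma}

We postpone the proof, and first deduce Proposition~\ref{prop:upper}. The sum of $\Phi$ over all bundles is $O(1)$ at all times, and the bundles change $O(1)$ times. Hence the sum of all gains is $O(1)$. The cells of the faces discarded in defining the sweep contribute $O(1)$. Any other step that is not a cell of a good face is unsplit, and lies between two sides neither of which belongs to a good face. Each side is used by at most one step. Lemma~\ref{lem:gain} bounds the gain of a good face $F$ by $(N-1)|F|/2-(2N-1)$. Thus, if there are $M$ good faces, then
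\[
(2N-1)M\le(N-1)\sum_F\frac{|F|}2+O(1)=(N-1)e+O(1).
\]
By Euler's formula and \eqref{eq:bad}, we have $M\ge e-n-9n/K-O(1)$. Consequently,
\[
e\le\Bigl(2-\frac1N\Bigr)\Bigl(1+\frac9K\Bigr)n+O(1).
\]
Since $K$ is arbitrary, Proposition~\ref{prop:upper} follows. \qed

\begin{proof}[Proof of Lemma~\ref{lem:gain}]
A straight face with two cells is a rhombus. Its linked steps exchange the angles $a<b$ of two adjacent unmarked layers, so its gain is $-1$. For any other face, as each unsplit cell has gain at most $N-2$, it suffices to find
\begin{equation}\label{eq:goal}
\text{$3$, $4$ or $5$ cells of total gain at most $N-2$, $2N-3$ or $3N-4$, respectively,}
\end{equation}
including the split handle if there is one.

\smallskip\noindent
\emph{Case 1: The face is straight.} By (B1), all its cells are performed in the same bundle. Suppose that at least two cells point each way. Pair a leftmost cell with a cell pointing right, and a rightmost cell with a cell pointing left, using four different cells. By Lemma~\ref{lem:weights}(ii), their total gain is at most $2N-3$.

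Otherwise the face is a broom. Let its handle $J$ point right. We go through the three possibilities in Lemma~\ref{lem:broom}, according to the choice made for the sweep.

In (a), let the linked cells lie in layers $i$ and $i+1$. The term of $\Phi$ for this pair of layers does not change, and each $\rho_h$ with $h<i$ lies in at most one of the two ranges. So their joint gain is at most $g_{m+1-i}$. The handle lies in a layer $j\ge i+2$, and by Lemma~\ref{lem:weights}(ii) the three cells gain at most $N-3$.

In (b), let $J$ lie in layer $j$ and have range $[b',b]$, and let the linked child $I$ have range $[a,a']\subseteq[b',b]$. For each $h<j-1$, an increase of the term $(h,j-1)$ is cancelled by a decrease of the term $(h,j)$. The term $(j-1,j)$ changes from $\chi(b-a)$ to $\chi(b'-a')=-\frac12$. So $I$ and $J$ together gain at most $g_j$, and at most $g_j-1$ if $a<b$. If $a<b$, add any third cell. If $a=b$, then the sides of $I$ are parallel, so $I$ has a child in layer $j-2$, and we add this child. In both cases Lemma~\ref{lem:weights}(ii) gives a total of at most $N-2$.

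In (c), let $J$ lie in layer $j$ and have range $[b',b]$, and write $\omega=\omega_j$. We compute the change of $\Phi$ at the first linked pair as follows. First lower $\lambda_j$ from $b$ to $t$, which does not increase $\Phi$. Then perform the lower child and set $x_j=1$. The term $(j-1,j)$ decreases by $\omega/2$. For $i<j-1$, the term $(i,j)$ changes by $(\omega+y_i)\chi(t-\rho_i)$, and the term $(i,j-1)$ can increase only if $\rho_i>t$. Since all weights are at most $\frac12$, these two terms together increase by at most
\[
\max\Bigl\{1+y_i\omega_{m+1-i}-\frac{\omega+y_i}2,\ \frac{\omega+y_i}2\Bigr\}\le1-\frac\omega2.
\]
No other term increases.

At the second linked pair, first perform the upper child and set $x_j=0$. Again the term $(j-1,j)$ decreases by $\omega/2$. Now the term $(i,j)$ changes by $-(\omega+y_i)\chi(t-\rho_i)$, and the term $(i,j-1)$ can increase only if $\rho_i<t$, so the same estimate holds. Then lower $\lambda_j$ and $\rho_j$ to $b'$, which gains at most $g_j$. Altogether, the three cells gain at most $(j-2)(2-\omega)-\omega+g_j\le N-2$, by Lemma~\ref{lem:weights}(iii).

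\smallskip
For the remaining cases we need an observation. Consider two cells that leave a wide bend in different directions, and suppose that they are performed in bundles of $m$ and $m'$ layers. By (B2), both bundles end at the bend. Their other ends are within $O(\delta)$ of the convex hull of $G$, so $m^2+m'^2\le4r^2+O(\delta)$. The left side is an integer and $\delta$ is small, so $m^2+m'^2\le4r^2$. By Lemma~\ref{lem:weights}(iv), the total gain of the two cells is at most
\begin{equation}\label{eq:bend}
w(m)+w(m')\le N-1.
\end{equation}

\smallskip\noindent
\emph{Case 2: The face is not straight, and any two of its cores have a common cell.} By Lemma~\ref{lem:cores} there is no fold, so there is a bend $z$. At most one branch at $z$ is not a spike, and by \eqref{eq:closed} there is such a branch $B(z,I)$. Let $z'$ be the other end of $I$. Then $B(z',I)$ is a core with center $z$. Hence the other branches at $z'$ are spikes, and $B(z,I)$ is a core with center $z'$. So $z$ is wide, and $z'$ is straight or a wide bend. Let $H$ be a cell at $z$ that does not leave in the direction of $I$.

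Suppose that $z'$ is straight, and take the two cells at $z'$ given by Lemma~\ref{lem:cores}. By (B1) and (B2), they are performed in the same bundle as $I$, and this bundle ends at $z$. Let it have $m$ layers. One of the two cells points to the closed joint at $z$ and gains at most $0$. The other gains at most $g_2\le w(m)-1$. By \eqref{eq:bend}, applied to $I$ and $H$, these two cells and $H$ together gain at most $N-2$.

Suppose next that $z'$ is a wide bend. By (B2), the gain of $I$ is $0$. Let $H'$ be a cell at $z'$ that does not leave in the direction of $I$. If some other cell leaves $z$ or $z'$ in the direction of $I$, then by \eqref{eq:bend} this cell, $I$, $H$ and $H'$ gain at most $(N-1)+(N-2)$, and we are done.

Otherwise, every cell except $I$ points in the direction $u$ of $H$ or in the direction $u'$ of $H'$, where $u$ and $u'$ are unit vectors. By \eqref{eq:closed}, they lead to opposite sides of $I$. Let $u''$ be the unit vector along $I$ from $z$ to $z'$. Then $-u$ and $u'$ lie on the same side of $u''$, and make angles $\beta,\beta'\le\pi/2+O(\delta)$ with it. Let $H$ and $H'$ be performed in bundles of $m$ and $m'$ layers, where we may assume that $m\ge m'$. Up to $O(\delta)$, the squared distance between the far ends of these bundles is
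\[
|-mu+u''+m'u'|^2=m^2+m'^2+1+2m\cos\beta+2m'\cos\beta'+2mm'\cos(\beta-\beta').
\]
For angles in $[0,\pi/2]$ we have $\cos\min\{\beta,\beta'\}+\cos(\beta-\beta')\ge1$. It follows that $m^2+(m'+1)^2\le4r^2+O(\delta)$, and again the error term can be dropped. By Lemma~\ref{lem:weights}(iv), the cells $H$, $I$ and $H'$ gain at most $N-2$.

\smallskip\noindent
\emph{Case 3: The face has two cores with no common cell.} A core with a straight center contains two cells of total gain at most $N-\frac32$, by Lemma~\ref{lem:cores}, (B1) and Lemma~\ref{lem:weights}(ii). A core centered at a bend contains two cells of total gain at most $N-1$, by \eqref{eq:bend}. If both centers are straight, these four cells satisfy \eqref{eq:goal}. If $k\ge5$, they do so together with any fifth cell.

It remains to consider $k=4$. The tree is then a path with cells $H,I,I',H'$ and inner nodes $y,z,y'$, in this order. The nodes $y$ and $y'$ are the centers of the cores, and we may assume that $y$ is a bend. If $I$ or $I'$ gains at most $0$, then the total is at most $(N-2)+(N-1)$. By (B2) and Lemma~\ref{lem:cores}, we may therefore assume that both $I$ and $I'$ point to $z$, and that $z$ is neither a bend nor a hairpin.

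If $z$ is a fold, then $y'$ is a bend turning the same way as $y$. So $v(H)$ and $v(H')$ lead to the same side of $I$, at an angle of at least $\gamma-O(\varepsilon)$ from its line, while $I$ and $I'$ point in the same direction. Thus the nonzero vectors in \eqref{eq:closed} lie in an open half-plane, which is impossible. Hence $z$ is straight.

If $y'$ is a bend, then $I$ and $I'$ are linked and their bundle has two layers, both unmarked. Together they gain at most $1$, and the total is at most $1+2(N-2)=2N-3$.

If $y'$ is straight, then we may assume that $I,I',H'$ lie in layers $1,2,3$ of one bundle. The cell $I'$ points left and gains at most $\frac32$. The cell $H'$ points right and gains at most $g_3\le N-4$. With \eqref{eq:bend} for $H$ and $I$, the total is less than $2N-3$. So \eqref{eq:goal} holds in every case.
\end{proof}

\section{Concluding remarks}

\begin{enumerate}
\item We have not determined the limit of $e_r(n)/n$ for the radii excluded from Theorem~\ref{thm:exact}, which include the integers. Let $p=\lfloor2r\rfloor\ge2$. If $p^2<4r^2<p^2+4$ and $4r^2$ is not a sum of two squares, then our bounds have coefficients $2-1/N'$ and $2-1/N$, where $0\le N-N'\le f(p,2)-f(p,1)=2/p$. Can $f(\lfloor2r\rfloor,2)$ be replaced by $f(\lfloor2r\rfloor,1)$ in Proposition~\ref{prop:upper}, at least for large $r$?

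\item All bounded faces in our construction have four or six sides. Hence Theorems~\ref{thm:exact} and~\ref{thm:all} also hold for bipartite and for triangle-free matchstick graphs.

\item The lower bound in Theorem~\ref{thm:exact} holds with error $O_r(1)$. The upper bound uses compactness and gives no explicit error term. Is it also true with error $O_r(1)$?
\end{enumerate}

\end{document}
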